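\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,hyperref}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bbm}{\mathbf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Mock Jacobi forms and the mirror of $\mathbb P^1_{2,3,6}$]{Mock Jacobi forms and the noncommutative Gromov-Witten potential of the elliptic orbifold $\mathbb P^1_{2,3,6}$}
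\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open Gromov-Witten potential of $\mathbb P^1_{2,3,6}$ is the member $u=0$ of a family of noncommutative potentials, obtained by giving the Seidel Lagrangian the holonomy $e^{2\pi iu}$. We determine the modularity of the whole family. After completing a square and shifting one variable by Zwegers' $\mu$-function, all coefficients become explicit meromorphic Jacobi forms. For every $u$ at which the potential is defined, we also identify the hypersurface that it cuts out with the twisted homogeneous coordinate ring of $\C/(\Z\tau+\Z)$ and the translation by $u$. Both results rest on a closed formula for an indefinite theta function of type $(1,3)$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

In \cite{LZ}, Lau and Zhou proved modularity for the open Gromov-Witten potentials of three of the four elliptic $\mathbb P^1$ orbifolds. These potentials count polygons bounded by the Seidel Lagrangian. For the remaining orbifold $\mathbb P^1_{2,3,6}$, the count of Cho, Hong, Kim, and Lau \cite{CHKL} gives
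\begin{equation}\label{Wq}
W_q=q^{\frac18}x^2-q^{\frac1{48}}xyz+c_yy^3+c_{yz2}y^2z^2+c_{yz4}yz^4+c_zz^6,
\end{equation}
with explicit series in $q=e^{2\pi i\tau}$ as coefficients. The first of these is $c_y=-q^{1/16}\eta^3$ by \cite{LZ}. The others were studied in \cite{BRZ} and \cite{BKR}.

\begin{theorem}[Bringmann, Rolen, Zwegers; Bringmann, Kaszian, Rolen]\label{old}
The functions $c_{yz2}$ and $c_{yz4}$ have explicit modular completions of weights $2$ and $5/2$. The function $c_z$ is a mock modular form of higher depth.
\end{theorem}

This concerns one point of a family. Cho, Hong, and Lau \cite{CHL2} allow the Lagrangian to carry a flat connection, whose holonomy we write as $\zeta=e^{2\pi iu}$. The variables then cease to commute, and the polygons produce two potentials. The first is a sum $\Phi_u$ of cyclic words, whose cyclic derivatives define the algebra
\[
A_u:=\C\langle x,y,z\rangle/(\partial_x\Phi_u,\partial_y\Phi_u,\partial_z\Phi_u).
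\]
The second is the open Gromov-Witten potential $W_u\in A_u$. Here $A_0=\C[x,y,z]$, and $W_0$ is \eqref{Wq} with rescaled variables. Cho, Hong, and Lau proposed that $A_u/(W_u)$ should quantize the surface $W_0=0$. They showed this for $\mathbb P^1_{3,3,3}$, where $A_u$ is a Sklyanin algebra with theta functions as coefficients, and for $\mathbb P^1_{2,2,2,2}$. This suggests the following extension of the problem of Lau and Zhou.

\begin{question}\label{question}
For $\mathbb P^1_{2,3,6}$, how do $\Phi_u$ and $W_u$ transform in $(u,\tau)$, and what is the algebra $A_u/(W_u)$?
\end{question}

We answer both parts. Explicit series for $\Phi_u$ and $W_u$ are given in \eqref{Phi} and \eqref{W}. Put $e(a):=e^{2\pi ia}$, $v:=\im\tau$, $\cL:=\Z\tau+\Z$, and $D_a:=\frac1{2\pi i}\frac{\partial}{\partial a}$. To avoid powers of $i$, we rescale the Jacobi theta function $\vartheta$ and the function $\mu$ of \cite{Zw}, and we set
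\[
\theta:=-i\vartheta,\qquad M:=i\mu,\qquad \Lambda:=\frac{D\theta}{\theta},\qquad K(a,b):=-\frac{\eta^3\theta(a+b)}{\theta(a)\theta(b)}.
\]

The key step is to evaluate the generating function of hexagons. We index vectors in $\C^6$ by $\Z/6\Z$ and write $|\bn|:=\sum_jn_j$. Call $\bn\in\R^6$ \emph{closed} if $n_j+n_{j+1}=n_{j+3}+n_{j+4}$ for all $j$. The equiangular hexagon with these side lengths has normalized area
\[
Q(\bn):=\tfrac12\left((n_0+n_1+n_2)^2-n_0^2-n_2^2-n_4^2\right),
\]
a form of type $(1,3)$. Summing over closed $\bn\in(\frac12+\Z)^6$, let
\[
H(\bu):=\Bigg(\sum_{\text{all }n_j>0}-\sum_{\text{all }n_j<0}\Bigg)(-1)^{|\bn|-3}q^{Q(\bn)}e(\bn\cdot\bu)\qquad(\bu\in\C^6).
\]
Finally, put $t_j:=u_j+u_{j+2}+u_{j+4}$, $p_j:=u_j+u_{j+3}$, and $\sigma:=|\bu|$.

\begin{theorem}\label{hexagon}
If $|\im p_j|<v$ for all $j$, then, as meromorphic functions,
\begin{align*}
H(\bu)={}&-\sum_{i=0}^1\theta(t_i)\prod_{j=0}^2M(p_j,t_i)+\sum_{j=0}^2K(p_{j+1},p_{j+2})\prod_{i=0}^1M(t_i,\sigma-p_j)\\
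&+\frac{\eta^6\theta(\sigma)}{\theta(t_0)\theta(t_1)\theta(p_0)\theta(p_1)\theta(p_2)}\Bigg(\sum_{j=0}^2\Lambda(\sigma-p_j)-\Lambda(t_0)-\Lambda(t_1)-\Lambda(\sigma)\Bigg).
\end{align*}
\end{theorem}

For our first main result, write $\theta_k:=\theta(ku)$ and $\Lambda_k:=\Lambda(ku)$, and let
\[
X:=x-\frac{\zeta^{\frac12}yz-\zeta^{-\frac12}zy}{\zeta-\zeta^{-1}},\qquad Y:=y+M(2u,3u)z^2,\qquad f_k:=-\frac{\eta^3\theta_{k+3}\theta_{k-2}}{\theta_2\theta_3\theta_k\theta_{k+1}}.
\]
Zwegers' non-holomorphic function $R$ is recalled in Section \ref{secmu}.

\begin{theorem}\label{modular}
The following hold for $u$ outside a discrete set.
\begin{enumerate}
\item As sums of cyclic words, $\Phi_u=\frac12(\zeta-\zeta^{-1})X^2+\varphi$, where
\[
\varphi:=-\frac{\theta_3}3Y^3-\frac{\eta^3\theta_4}{2\theta_2^2}YzYz+\frac{\eta^6\theta_6}{\theta_2^3\theta_3^2}\left(-\theta_1Yz^4+\frac{4\Lambda_3-3\Lambda_2-\Lambda_6}6z^6\right).
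\]
\item In $A_u$, the potential $W_u$ equals
\begin{align*}
\omega:=-\frac{\eta^6\theta_5}{\theta_2^2\theta_3}\Big(&Yz^2Y-f_4\left(Yz^4+z^4Y\right)-(f_4-f_3)\left(zYz^3+z^2Yz^2+z^3Yz\right)\\
&+\big((f_4-f_3)(f_3+f_4+f_5)+f_4f_6\big)z^6\Big).
\end{align*}
\item Let $\widehat\varphi$ and $\widehat\omega$ arise from $\varphi$ and $\omega$ by the substitution $y\mapsto y-\frac12R(u)z^2$. The coefficient of each word in $y,z$ with $2k$ letters $z$ transforms like a Jacobi form on $\operatorname{SL}_2(\Z)$ of index $\frac{9-k}2$ with multiplier $\nu_\eta^{3-3k}$. Its weight is $\frac{k+1}2$ in $\widehat\varphi$ and $\frac{k+3}2$ in $\widehat\omega$. It is a polynomial of degree at most $k$ in $R(u)$ with meromorphic coefficients.
\end{enumerate}
\end{theorem}

Our second main result explains why one substitution completes everything at once: the generator $y$ is itself represented by the $\mu$-function. The potentials are holomorphic on
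\[
\cU:=\{u\in\C:2u\notin\cL\setminus\Z\},
\]
and $\Phi_u$ has a pole at every other point. Give $x,y,z$ the degrees $3,2,1$. Let $\mathcal K$ be the field of elliptic functions of $w\in\C/\cL$, and adjoin $T$ subject to $Tf(w)=f(w+u)T$. The \emph{twisted homogeneous coordinate ring} is
\[
B_u:=\bigoplus_{n\geq0}\left\{fT^n:f\in\mathcal K,\ \dv f+\Delta_n\geq0\right\},\qquad\Delta_n:=\sum_{j=0}^{n-1}[-ju].
\]

\begin{theorem}\label{mirror}
For every $\tau\in\mathbb H$ and every $u\in\cU$, the following hold.
\begin{enumerate}
\item The algebra $A_u$ is a noetherian Artin-Schelter regular domain of dimension three, with Hilbert series $((1-t)(1-t^2)(1-t^3))^{-1}$. The element $W_u$ is nonzero and central.
\item There is an isomorphism of graded algebras
\[
A_u/(W_u)\overset{\sim}{\longrightarrow}B_u,\qquad z\longmapsto T,\qquad y\longmapsto-M(w,w+u)T^2.
\]
\end{enumerate}
Near $u=0$, the flat family $A_u/(W_u)$ quantizes the surface $W_0=0$ with the Poisson bracket given by $\{y,z\}=\partial W_0/\partial x$ and its cyclic permutations.
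\end{theorem}

To compare with Theorem \ref{old}, we record the fibre $u=0$. Let
\[
h:=\frac{E_2}{12}+\sum_{n\neq0}\frac{(-1)^nnq^{\frac{n(n+1)}2}}{1-q^n}=\frac1{12}-4q-8q^2-6q^3+\cdots.
\]

\begin{corollary}\label{zero}
We have $q^{\frac1{12}}c_{yz2}-\frac14=-3h$ and
\[
q^{\frac{11}{48}}c_{yz4}=\frac1{\eta^3}\left(\frac{E_4}{48}-3h^2\right),\qquad q^{\frac38}c_z=-\frac1{\eta^6}\left(h^3-\frac{E_4}{48}h+\frac{E_6}{864}\right).
\]
If $h$ is replaced by $h-\frac12\eta^3R(0)$, then the three right-hand sides become modular on $\operatorname{SL}_2(\Z)$ of weights $2$, $\frac52$, and $3$, with multipliers $1$, $\nu_\eta^{-3}$, and $\nu_\eta^{-6}$.
\end{corollary}

\begin{remarks*}\leavevmode
\begin{enumerate}
\item Theorem \ref{hexagon} continues the type $(1,2)$ identity of \cite{BRZ}. We use that identity, and we borrow from its proof the idea of combining a difference equation with Liouville's theorem. A related identity is due to Mortenson \cite{Mo}. Bringmann, Kaszian, and Zhou found closed formulas for certain quadrilaterals and pentagons in \cite{BKZ1}, and proved mock modularity for convex polygons satisfying rationality conditions in \cite{BKZ2}. The link between Appell's function and polygon counts goes back to Polishchuk \cite{Po}.
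\item Regular algebras with weighted generators were classified by Stephenson \cite{St}, and Etingof and Ginzburg \cite{EG} quantized the singularity $\widetilde E_8$ algebraically. Theorem \ref{mirror} determines which algebra the polygon count produces, with no genericity assumption. Its ring-theoretic part follows the method of Artin, Tate, and Van den Bergh \cite{ATV}. That the potential is central is a general theorem of \cite{CHL2}; here we also deduce it directly from the series.
\end{enumerate}
\end{remarks*}

Section \ref{secprelim} recalls the special functions we need and writes down the potentials. In Section \ref{secmodular} we prove Theorems \ref{hexagon} and \ref{modular}. Theorem \ref{mirror} and Corollary \ref{zero} are proved in Section \ref{secmirror}.

\section{Preliminaries}\label{secprelim}

\subsection{Theta functions}
We write $\eta$ for the Dedekind eta function, $\nu_\eta$ for its multiplier, and $E_k$ for the Eisenstein series with constant term $1$. Powers of $\zeta$ are understood as $\zeta^r=e(ru)$, and we put $s(a):=e(\frac a2)-e(-\frac a2)$. A function $f(u;\tau)$ \emph{transforms like a Jacobi form} of weight $k$, index $m$, and multiplier $\nu$ if
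\begin{gather*}
f(u+1)=(-1)^{2m}f(u),\qquad f(u+\tau)=(-1)^{2m}q^{-m}\zeta^{-2m}f(u),\\
f\left(\tfrac u{c\tau+d};\gamma\tau\right)=\nu(\gamma)(c\tau+d)^ke\left(\tfrac{mcu^2}{c\tau+d}\right)f(u;\tau)\qquad\text{for }\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\operatorname{SL}_2(\Z).
\end{gather*}
The odd function
\[
\theta(a)=\sum_{n\in\Z}(-1)^nq^{\frac12\left(n+\frac12\right)^2}e\left(\left(n+\tfrac12\right)a\right)
\]
has weight $\frac12$, index $\frac12$, and multiplier $\nu_\eta^3$. Its zeros are simple and form the lattice $\cL$, and $D\theta(0)=\eta^3$. Logarithmic differentiation shows that $\sum_ka_k\Lambda_k$ has weight $1$, index $0$, and trivial multiplier whenever $\sum_kka_k=0$.

For $|\im a|,|\im b|<v$, Kronecker's formula (see \cite[Lemma 2.3]{BRZ}) reads
\begin{equation}\label{kronecker}
K(a,b)=-\frac{e(\frac a2)}{s(a)}-\frac{e(-\frac b2)}{s(b)}+\sum_{\ell,m\geq1}q^{\ell m}\big(e(\ell a+mb)-e(-\ell a-mb)\big).
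\end{equation}

\subsection{The $\mu$-function}\label{secmu}
In our normalization,
\[
M(a,b)=\frac{e(\frac a2)}{\theta(b)}\sum_{n\in\Z}\frac{(-1)^nq^{\frac{n(n+1)}2}e(nb)}{1-e(a)q^n}.
\]
We need the following parts of \cite[Proposition 1.4]{Zw}. For $b\notin\cL$, the function $a\mapsto M(a,b)$ has a simple pole at each point of $\cL$ and no other poles. Moreover,
\begin{gather}
M(a,b)=M(b,a)=-M(a+1,b)=M(a+\tau,b+\tau),\label{Msym}\\
M(a+\tau,b)=-q^{\frac12}e(a-b)\left(M(a,b)-q^{-\frac18}e\left(\tfrac{b-a}2\right)\right),\label{Mshift}\\
M(a,a+d)-M(w,w+d)=\frac{\eta^3\theta(a+w+d)\theta(a-w)}{\theta(a)\theta(a+d)\theta(w)\theta(w+d)}.\label{Mdiff}
\end{gather}
There is also an additive form (compare \cite{Za}):
\begin{equation}\label{Madd}
\theta(d)M(w,w+d)=\Lambda(w+d)-\Lambda(w)+\sum_{n\neq0}\frac{(-1)^nq^{\frac{n(n+1)}2}e(nd)}{1-q^n}.
\end{equation}
Indeed, both sides are elliptic in $w$ with at most simple poles at $0$ and $-d$, and they have the same residue and the same constant term at $w=0$.

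With $E(t):=2\int_0^te^{-\pi r^2}dr$, define the even function
\[
R(u):=\sum_{n\in\frac12+\Z}\left(\operatorname{sgn}(n)-E\left(\left(n+\tfrac{\im u}v\right)\sqrt{2v}\right)\right)(-1)^{n-\frac12}q^{-\frac{n^2}2}\zeta^{-n},
\]
and put $\widehat M(a,b):=M(a,b)-\frac12R(a-b)$. We use the following case of \cite[Theorem 1.11]{Zw}.

\begin{theorem}[Zwegers]\label{zwegers}
For nonzero integers $k$ and $\ell$, the function $\widehat M(ku,\ell u)$ transforms like a Jacobi form of weight $\frac12$, index $-\frac12(k-\ell)^2$, and multiplier $\nu_\eta^{-3}$.
\end{theorem}

Finally, let
\begin{multline*}
F(a,b,c):=\Bigg(\sum_{k>0,\ \ell,m\geq0}+\sum_{k\leq0,\ \ell,m<0}\Bigg)(-1)^kq^{\frac{k(k+1)}2+k\ell+km+\ell m-\frac18}\\
\times e\left(\left(k-\tfrac12\right)a+\left(\ell+\tfrac12\right)b+\left(m+\tfrac12\right)c\right).
\end{multline*}
Theorem 1.3 of \cite{BRZ} is the identity of meromorphic functions
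\begin{equation}\label{BRZ}
F(a,b,c)=\theta(a)M(a,b)M(a,c)-K(b,c)M(a,b+c).
\end{equation}

\subsection{Formulas for the potentials in the $(2,3,6)$ case}
Let $\be_j$ be the standard basis of $\C^6$, and put $\mathbf 1:=\sum_j\be_j$, $\bb_j:=\be_{j-1}-\be_j+\be_{j+1}$, and $d_j:=\bb_j\cdot\bu$. Then
\begin{equation}\label{linear}
d_j=t_{j+1}-p_j=(\sigma-p_j)-t_j,\qquad d_j+d_{j+1}=p_{j+2},\qquad d_{j-1}+d_j+d_{j+1}=t_j.
\end{equation}
On closed vectors, $Q$ is invariant under rotations and reflections of the indices, and
\begin{equation}\label{Qshift}
Q(\bn+r\bb_j)=Q(\bn)+rn_j-\tfrac12r^2.
\end{equation}

The polygons were classified in \cite[Section 9]{CHKL}. Those with a corner $x$ are a bigon $x^2$ and a triangle $xyz$. In the universal cover, the points of order six form a triangular lattice. Every other polygon, apart from the smallest triangle $y^3$, encloses a possibly degenerate lattice hexagon, whose side lengths form a closed vector $\bbm\in\Z_{\geq0}^6$. A corner $y$ replaces two consecutive corners $z$ and the side between them, and this can happen at side $j$ when $m_j=0$. The corners $y$ are therefore recorded by a set $S\subset\Z/6\Z$ containing no two neighbours. The letter $S$ always denotes such a set.

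We spread the connection evenly over the four arcs of the Lagrangian that end at the double point $x$; other choices only rescale the variables. Giving each of these arcs length $\frac14$ and the other two length $0$, the polygon attached to $(\bbm,S)$ has side lengths
\[
\bn=\bbm+\tfrac12\mathbf 1+\tfrac12\sum_{j\in S}\bb_j.
\]
It has a mirror image, which runs along the Lagrangian in the opposite direction and enters $\Phi_u$ with the opposite sign \cite{CHL1}. We accordingly define
\[
\Theta_S(\bu):=\sum_{\substack{\bbm\in\Z_{\geq0}^6\text{ closed}\\m_j=0\ (j\in S)}}(-1)^{|\bbm|}q^{Q(\bn)}\big(e(\bn\cdot\bu)-e(-\bn\cdot\bu)\big).
\]
For $|S|=3$ we include one more term, the smallest triangle, with $m_j=-1$ for $j\notin S$. Note that $\Theta_\emptyset=H$. We abbreviate $\Theta_{\{1,3\}}$ to $\Theta_{13}$, and so on. For $0\notin S$, let $\langle S\rangle$ be the word obtained from $z^6$ by replacing the letters in positions $j$ and $j+1$ by one $y$, for each $j\in S$. For example, $\langle\{1,5\}\rangle=yz^2y$.

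In $\Phi_u$ each polygon contributes its cyclic word. In $W_u$ the word is read from a marked point on the Lagrangian. We average over that point, so that each side is counted with its signed length. Evaluating all functions at $\bu=u\mathbf 1$, this gives
\begin{align}
\Phi_u={}&\frac{\zeta-\zeta^{-1}}2x^2-\zeta^{\frac12}xyz+\zeta^{-\frac12}xzy\notag\\
&+\tfrac13\Theta_{135}y^3+\Theta_{13}y^2z^2+\tfrac12\Theta_{14}yzyz+\Theta_1yz^4+\tfrac16\Theta_\emptyset z^6,\label{Phi}\\
W_u={}&\frac{\zeta+\zeta^{-1}}2x^2-\frac{\zeta^{\frac12}}4(xyz+yzx)-\frac{\zeta^{-\frac12}}4(xzy+zyx)+\sum_{0\notin S}\left(D_{u_0}\Theta_S\right)\langle S\rangle.\label{W}
\end{align}
Our proofs use only these two formulas, which may be taken as definitions. The signs and variables are normalized so that, for commuting variables,
\begin{equation}\label{rescale}
W_q=W_0\left(q^{\frac1{16}}x,q^{\frac1{48}}y,q^{-\frac1{16}}z\right).
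\end{equation}
Here the multiplicities of \cite{CHKL} appear as $2|\bn|=2|\bbm|+6+|S|$, and $Q(\bn)+\frac{2-|S|}8$ is the number of enclosed lattice points.

Rotating the indices shows that $W_u=D_u\Phi_u$ as sums of cyclic words. Reflecting them shows that reversal of all words sends
\begin{equation}\label{reverse}
\Phi_u\longmapsto-\Phi_{-u},\qquad W_u\longmapsto W_{-u}.
\end{equation}
In particular, the direction in which words are read only affects the sign of $u$.

\begin{lemma}\label{converge}
Each $\Theta_S$ converges absolutely if $|\im p_j|<v$ for all $j$. It continues holomorphically to the set where no $p_j$ lies in $\cL\setminus\Z$.
\end{lemma}
\begin{proof}
Up to rotation, $\bbm=(a,b+k,c,a+k,b,c+k)$ with $k,a,b,c\geq0$, and $S$ forces some of these integers to vanish. Then $\bbm\cdot\bu=kt_1+ap_0+bp_1+cp_2$ and
\[
Q(\bn)=\tbinom{k+2}2+(k+1)(a+b+c)+ab+bc+ca+\tfrac{|S|-2}8,
\]
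which gives the convergence. Now sum the geometric series in the largest of $a,b,c$, say $c$. This produces denominators $1-e(\pm p_2)q^{k+1+a+b}$ and leaves an exponent of $q$ that is at least $\frac12k^2+a^2+b^2$. The resulting series is the continuation.
\end{proof}

Completing the square in $x$ modifies the quadrilaterals. We put
\begin{equation}\label{correction}
\Psi_{\{j-1,j+1\}}:=\Theta_{\{j-1,j+1\}}+\frac1{s(p_j)},\qquad\Psi_{\{j,j+3\}}:=\Theta_{\{j,j+3\}}-\frac{e(\frac12p_{j-1})}{s(p_{j-1})}-\frac{e(-\frac12p_{j+1})}{s(p_{j+1})},
\end{equation}
and $\Psi_S:=\Theta_S$ if $|S|\neq2$.

\begin{lemma}\label{small}
The following formulas hold, together with their rotations:
\[
\Psi_{135}=-\theta(t_0),\quad\Psi_{15}=-\theta(t_0)M(p_0,t_0),\quad\Psi_{03}=K(p_1,p_2),\quad\Psi_0=-F(t_1,p_1,p_2).
\]
\end{lemma}
\begin{proof}
The first is the series for $\theta$. For $S=\{1,5\}$ we have
\begin{equation}\label{trapezoid}
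\bn=\left(k+a+\tfrac12,0,k,a+\tfrac12,k,0\right),\qquad Q(\bn)=\tfrac{k(k+1)}2+ka,
\end{equation}
with $k\geq1$, $a\geq0$, and sign $(-1)^{k-1}$. Summing over $a$ gives the terms $n=\pm k$ of the series for $-\theta(t_0)M(p_0,t_0)$, and $1/s(p_0)$ is its term $n=0$. For $S=\{0,3\}$ we have $\bn=(0,\ell,m,0,\ell,m)$ with $\ell,m\geq1$, and \eqref{kronecker} applies. For $S=\{0\}$ we have
\begin{equation}\label{pentagon}
\bn=\left(0,k+\ell,m+\tfrac12,k-\tfrac12,\ell+\tfrac12,k+m\right),
\end{equation}
with $k\geq1$, $\ell,m\geq0$, and sign $(-1)^{k-1}$. This gives the first sum in $-F$. The second arises from $-\bn$, that is, from $(k,\ell,m)\mapsto(1-k,-1-\ell,-1-m)$.
\end{proof}

By Lemma \ref{converge}, $\Phi_u$ and $W_u$ are holomorphic on $\cU$. At any other point, $K(2u,2u)$ has a pole and $s(2u)\neq0$, so $\Theta_{14}$ has a pole.

\section{Proofs of Theorems \ref{hexagon} and \ref{modular}}\label{secmodular}

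\subsection{A closed formula for a type $(1,3)$ indefinite theta series}
We collect all polygons in one polynomial in commuting variables $\by=(y_0,\dots,y_5)$, namely
\[
\Psi(\bu;\by):=\sum_S\Psi_S(\bu)\prod_{j\in S}y_j.
\]
Put $M_j:=M(p_j,t_{j+1})$, $M_j':=M(t_j,\sigma-p_j)$, and $K_j:=K(p_{j+1},p_{j+2})$. By \eqref{linear}, both $M_j$ and $M'_j$ have the form $M(a,a+d_j)$. Let $Y_j:=y_j+M_j$ and $Y_j':=y_j+M_j'$. Comparing the nonconstant coefficients by means of Lemma \ref{small} and \eqref{BRZ}, we obtain
\begin{equation}\label{product}
\Psi=-\theta(t_1)Y_0Y_2Y_4-\theta(t_0)Y_1Y_3Y_5+\sum_{j=0}^2K_jY_j'Y_{j+3}'+J,
\end{equation}
where $J=J(\bu)$ does not depend on $\by$. To find $J$, we exhibit zeros of $\Psi$.

\begin{proposition}\label{zeros}
Suppose that $w_{j+1}=w_j+d_j$, and let $\xi_j:=-M(w_j,w_{j+1})$, for $1\leq j\leq5$. At $\by=(y_0,\xi_1,\dots,\xi_5)$ we have, as meromorphic functions,
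\[
\Psi=\frac{\partial\Psi}{\partial y_0}=\frac{\partial\Psi}{\partial y_1}=\frac{\partial\Psi}{\partial y_5}=0.
\]
Moreover, $\Psi(\bu;y_0,\xi_1,\dots,\xi_4,y_5)=0$ for all $y_0$ and $y_5$.
\end{proposition}

We first show how this gives the closed formula.

\begin{proof}[Proof of Theorem \ref{hexagon}]
Let $\Omega$ be the theta quotient in the second line of the theorem. By \eqref{Mdiff} and \eqref{linear},
\begin{equation}\label{Kdelta}
K_j\left(M_j'-M_j\right)=-\Omega\,\theta(d_{j+3}).
\end{equation}
In the last assertion of Proposition \ref{zeros}, choose $w_1=t_1$, $y_0=-M_0$, and $y_5=-M_5$. Then $Y_0=Y_5=Y_1'=0$, so \eqref{product} and \eqref{Kdelta} give $J=\Omega\,(\theta(d_2)Y_2'+\theta(d_3)Y_3')$. By \eqref{Madd},
\[
\theta(d_j)Y_j'=\Lambda(\sigma-p_j)-\Lambda(t_j)-\Lambda(w_{j+1})+\Lambda(w_j)\qquad(j=2,3).
\]
Since $w_2=\sigma-p_1$ and $w_4=\sigma$, it follows that
\begin{equation}\label{J}
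J=\Omega\Bigg(\sum_{j=0}^2\Lambda(\sigma-p_j)-\Lambda(t_0)-\Lambda(t_1)-\Lambda(\sigma)\Bigg).
\end{equation}
Now set $\by=0$ in \eqref{product}.
\end{proof}

The proof of Proposition \ref{zeros} uses a difference equation. Put
\[
\kappa_0:=-q^{\frac12}e(-d_0),\quad\gamma_0:=-q^{-\frac18}e\left(\tfrac{d_0}2\right),\qquad\kappa_j:=-q^{\frac12}e(d_j),\quad\gamma_j:=-q^{-\frac18}e\left(-\tfrac{d_j}2\right)\quad(j=1,5),
\]
and $\kappa_j:=1$, $\gamma_j:=0$ for $j=2,3,4$.

\begin{lemma}\label{shift}
With $\widetilde y_j:=\kappa_j(y_j-\gamma_j)$, we have $\Psi(\bu+\tau\be_0;\widetilde\by)=\kappa_0\Psi(\bu;\by)$.
\end{lemma}
\begin{proof}
The shift adds $\tau$ to $t_0$, $p_0$, and $\sigma$, and it fixes $t_1$, $p_1$, and $p_2$. By \eqref{Msym} and \eqref{Mshift}, it turns $M_j$ into $\kappa_j(M_j+\gamma_j)$, and likewise for $M_j'$. Hence $Y_j$ and $Y_j'$ are multiplied by $\kappa_j$. The functions $\theta(t_1)$ and $K_0$ are unchanged, while $\theta(t_0)$, $K_1$, and $K_2$ are multiplied by
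\[
-q^{-\frac12}e(-t_0)=\frac{\kappa_0}{\kappa_1\kappa_5},\qquad e(-p_2)=\frac{\kappa_0}{\kappa_1},\qquad e(-p_1)=\frac{\kappa_0}{\kappa_5}.
\]
Thus $\Psi-J$ satisfies the asserted equation, and it suffices to check the lemma at one value of $\by$. At $y_j=\gamma_j$ it says that
\begin{equation}\label{Hshift}
\kappa_0^{-1}H(\bu+\tau\be_0)-H(\bu)=\gamma_0\Psi_0+\gamma_1\Psi_1+\gamma_5\Psi_5+\gamma_1\gamma_5\Psi_{15}.
\end{equation}

By analytic continuation we may assume that $-v<\im p_0<0$ and $|\im p_1|,|\im p_2|<v$. Let $\bn$ run through the closed vectors in $(\frac12+\Z)^6$, and put $a(\bn):=(-1)^{|\bn|-3}q^{Q(\bn)}e(\bn\cdot\bu)$. For a vector of any length, let $\chi$ be $1$ if all its entries are positive, $-1$ if all are negative, and $0$ otherwise. By \eqref{Qshift}, $q^{n_0}a(\bn)=\kappa_0a(\bn+\bb_0)$. The left side of \eqref{Hshift} is therefore $\sum_{\bn}(\chi(\bn-\bb_0)-\chi(\bn))a(\bn)$. Write $[\,\cdot\,]$ for the indicator of a condition, and put $\pi_j:=|\chi(n_{j+2},n_{j+3},n_{j+4})|$. We claim that
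\begin{multline}\label{walls}
\chi(\bn-\bb_0)-\chi(\bn)=\left[n_0=-\tfrac12\right]\pi_0-\left[n_1=\tfrac12\right]\pi_1-\left[n_5=\tfrac12\right]\pi_5\\
+\left[n_1=n_5=\tfrac12\right]\chi(n_3,n_4).
\end{multline}
If $n_3>0$, then the left side equals
\[
\left[n_0=-\tfrac12;\ n_1,n_5\geq\tfrac32;\ n_2,n_4>0\right]-\left[\text{all }n_j>0;\ \min(n_1,n_5)=\tfrac12\right].
\]
If $n_3<0$, then it equals
\[
\left[n_0=-\tfrac12;\ \text{all }n_j<0\right]-\left[n_0\leq-\tfrac32;\ n_2,n_4<0;\ \max(n_1,n_5)=\tfrac12\right].
\]
In the first case, apply inclusion-exclusion to the last indicator. In the second, split it into three disjoint parts according to which of $n_1,n_5$ equal $\frac12$. The relations $n_j+n_{j+1}=n_{j+3}+n_{j+4}$ then make all inequalities redundant except those in \eqref{walls}. This proves the claim.

On the plane $n_j=\frac12$, pass from $\bn$ to $\bn+\frac12\bb_j$. Using \eqref{Qshift}, \eqref{pentagon}, and the definition of $F$, we find that
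\[
\sum_{n_j=\frac12}\pi_j\,a(\bn)=q^{-\frac18}e\left(-\tfrac{d_j}2\right)\Psi_j.
\]
On this plane $a(\bn+\bb_j)=-e(d_j)a(\bn)$, so the corresponding sum over $n_j=-\frac12$ equals $-q^{-1/8}e(d_j/2)\Psi_j$. This accounts for the first three terms on the right of \eqref{Hshift}. For the last, write $\bn+\frac12(\bb_1+\bb_5)$ as in \eqref{trapezoid}. The last term of \eqref{walls} then contributes
\[
\gamma_1\gamma_5\Bigg(\sum_{k>0,\ a\geq0}-\sum_{k\leq0,\ a<0}\Bigg)(-1)^{k-1}q^{\frac{k(k+1)}2+ka}e\left(kt_0+\left(a+\tfrac12\right)p_0\right).
\]
Since $-v<\im p_0<0$, the sum is the geometric series expansion of $-\theta(t_0)M(p_0,t_0)=\Psi_{15}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeros}]
Each of the three derivatives involves three consecutive $\xi_j$. By rotation, it is enough to consider $\partial\Psi/\partial y_0=-\theta(t_1)Y_2Y_4+K_0Y_3'$. We have $w_4=w_2+p_1$ and $w_5=w_3+p_2=w_2+t_1$, so \eqref{Mdiff} gives
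\begin{gather*}
Y_2=\frac{\eta^3\theta(w_5)\theta(p_2-w_2)}{\theta(p_2)\theta(t_1)\theta(w_2)\theta(w_3)},\qquad Y_4=-\frac{\eta^3\theta(w_4+t_1)\theta(w_2)}{\theta(p_1)\theta(t_1)\theta(w_4)\theta(w_5)},\\
Y_3'=\frac{\eta^3\theta(w_4+t_1)\theta(p_2-w_2)}{\theta(t_1)\theta(p_1+p_2)\theta(w_3)\theta(w_4)}.
\end{gather*}
Hence $\theta(t_1)Y_2Y_4=K_0Y_3'$, as required.

It follows that $G:=\Psi(\bu;y_0,\xi_1,\dots,\xi_4,y_5)$ does not depend on $y_0$ or $y_5$, and it remains to show that $G=0$. Fix generic $u_1,\dots,u_5$ and $w_2$ with $|\im p_1|,|\im p_2|<v$, and view $G$ as a function of $u_0$. Then $w_2,\dots,w_5$ are fixed, and $w_1=w_3-p_0=w_4-t_0$. Taking $y_0=y_5=0$ gives
\begin{equation}\label{G}
G=\Psi_\emptyset+\sum_{j=1}^4\Psi_j\xi_j+\Psi_{13}\xi_1\xi_3+\Psi_{24}\xi_2\xi_4+\Psi_{14}\xi_1\xi_4.
\end{equation}
Under $u_0\mapsto u_0+1$, the function $\xi_1$ changes sign, and so do exactly those $\Psi_S$ in \eqref{G} with $1\notin S$. Under $u_0\mapsto u_0+\tau$, the function $\xi_1$ becomes $\kappa_1(\xi_1-\gamma_1)$. With Lemma \ref{shift} we conclude that
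\[
G(u_0+1)=-G(u_0),\qquad G(u_0+\tau)=\kappa_0G(u_0).
\]
Therefore $\theta(d_0)G$ is an elliptic function of $u_0$.

In the strip $|\im p_0|<v$, the only possible poles of \eqref{G} are simple ones at $w_1\in\cL$ and at $p_0\in\Z$. The former come from $\xi_1$. Its coefficient is the value of $\partial\Psi/\partial y_1=-\theta(t_0)Y_3Y_5+K_1Y_4'$ at $y_5=0$. As this derivative vanishes at $y_5=\xi_5$, the coefficient equals
\[
\theta(t_0)\,\xi_5\,\big(M(p_0,t_0)-M(p_0+w_1,t_0+w_1)\big),
\]
which is zero for $w_1\in\cL$. (Here $\xi_5$ is regular, because $w_6=w_3+w_4-w_1$.) At $p_0\in\Z$, the singular terms are, by \eqref{correction},
\[
\frac{\xi_4}{s(p_0)}\left(\xi_2-e\left(\tfrac{p_0}2\right)\xi_1\right),
\]
and the last factor vanishes there by \eqref{Msym}. So $\theta(d_0)G$ has no poles and is constant. It vanishes at $d_0=0$, and thus $G=0$.
\end{proof}

\subsection{Modularity of $\Phi_u$}
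From now on $\bu=u\mathbf 1$, so that $d_j=u$, $p_j=2u$, and $t_j=3u$. We write $s:=s(2u)=\zeta-\zeta^{-1}$ and $K:=K(2u,2u)=-\eta^3\theta_4/\theta_2^2$.

\begin{proof}[Proof of Theorem \ref{modular} (1) and (3)]
Completing the square in \eqref{Phi} produces the corrections \eqref{correction}. Thus, as sums of cyclic words,
\begin{equation}\label{reduced}
\Phi_u-\tfrac s2X^2=\tfrac13\Psi_{135}y^3+\Psi_{13}y^2z^2+\tfrac12\Psi_{14}yzyz+\Psi_1yz^4+\tfrac16\Psi_\emptyset z^6.
\end{equation}
Let $\delta:=M(3u,4u)-M(2u,3u)$ and $Y':=Y+\delta z^2$. By \eqref{product}, the right side of \eqref{reduced} is
\[
-\tfrac13\theta_3Y^3+\tfrac12KY'zY'z+\tfrac16Jz^6=-\tfrac13\theta_3Y^3+\tfrac12KYzYz+K\delta Yz^4+\tfrac16\left(3K\delta^2+J\right)z^6.
\]
Now \eqref{Kdelta}, \eqref{Madd}, and \eqref{J} give, with $\Omega=\eta^6\theta_6/(\theta_2^3\theta_3^2)$,
\[
K\delta=-\Omega\theta_1,\qquad\theta_1\delta=\Lambda_4-2\Lambda_3+\Lambda_2,\qquad J=\Omega(3\Lambda_4-2\Lambda_3-\Lambda_6).
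\]
Hence $3K\delta^2+J=\Omega(4\Lambda_3-3\Lambda_2-\Lambda_6)$, which proves (1).

For (3), recall that $\theta_k$ has weight $\frac12$, index $\frac{k^2}2$, and multiplier $\nu_\eta^3$. The combination $4\Lambda_3-3\Lambda_2-\Lambda_6$ has weight $1$ and index $0$, and each $f_k$ has weight $\frac12$, index $-\frac12$, and multiplier $\nu_\eta^{-3}$. So the coefficients of $\varphi$ and $\omega$, as polynomials in $Y$ and $z$, transform as stated in (3). The substitution turns $Y$ into $y+\widehat M(2u,3u)z^2$. On expanding, each replacement of $y$ by $z^2$ raises $k$ by one and contributes a factor $\widehat M(2u,3u)$. By Theorem \ref{zwegers}, this factor also has weight $\frac12$, index $-\frac12$, and multiplier $\nu_\eta^{-3}$.
\end{proof}

\subsection{Modularity of $W_u$}
Assume that $2u\notin\cL$. Since $\partial_x\Phi_u=sX$, the algebra $A_u$ is generated by $y$ and $z$, with the two cyclic derivatives of \eqref{reduced} as relations.

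\begin{lemma}\label{Wreduced}
In $A_u$ we have $W_u=\sum_{0\notin S}(D_{u_0}\Psi_S)\langle S\rangle$.
\end{lemma}
\begin{proof}
Let $V:=e(\frac p4)yz-e(-\frac p4)zy$. The terms of \eqref{W} that contain $x$ are obtained by applying $D_p$, at $p=2u$, to
\[
s(p)x^2-xV-Vx=s(p)\left(x-\frac V{s(p)}\right)^2+\frac{yz^2y+zy^2z-e(\frac p2)yzyz-e(-\frac p2)zyzy}{s(p)}.
\]
The derivative of the first summand lies in the ideal generated by $X$. For $p=p_0$, the second summand consists of exactly those corrections in \eqref{correction} that depend on $u_0$.
\end{proof}

\begin{proposition}\label{rho}
There is a homomorphism $\rho:A_u\to\mathcal K[T]$ with $\rho(z)=T$ and $\rho(y)=-M(w,w+u)T^2$. It satisfies $\rho(W_u)=0$.
\end{proposition}
\begin{proof}
Take $w_j=w+(j-1)u$ in Proposition \ref{zeros}. On the free algebra in $y$ and $z$, a letter $y$ occupying positions $j$ and $j+1$ of a word contributes the factor $\xi_j$. The cyclic derivatives of \eqref{reduced} with respect to $y$ and $z$ are therefore mapped to
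\[
\left(\Psi_{135}\xi_1\xi_3+\Psi_{13}(\xi_1+\xi_3)+\Psi_{14}\xi_2+\Psi_1\right)T^4=\frac{\partial\Psi}{\partial y_5}T^4\qquad\text{and}\qquad GT^5,
\]
with $G$ as in \eqref{G}. Both vanish, so $\rho$ exists.

Next, differentiate the identity $\Psi(\bu;0,\xi_1,\dots,\xi_5)=0$ with respect to $u_0$, keeping $w_2$ fixed. Of the $\xi_j$, only $\xi_1$ and $\xi_5$ depend on $u_0$, and the corresponding partial derivatives of $\Psi$ vanish. Hence $\sum_{0\notin S}(D_{u_0}\Psi_S)\prod_{j\in S}\xi_j=0$. By Lemma \ref{Wreduced}, this says that $\rho(W_u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular} (2)]
Assume that $\theta_2\theta_3\theta_4\neq0$. By part (1), the relations of $A_u$ may be written as
\begin{equation}\label{relations}
\theta_3Y^2=KzYz+K\delta z^4,\qquad KYzY=-K\delta\sum_{j=0}^3z^jYz^{3-j}-\left(3K\delta^2+J\right)z^5.
\end{equation}
They reduce every word of degree six other than $Yz^2Y$ to words with at most one $Y$. In particular, the degree six part of $A_u$ is spanned by the seven words
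\begin{equation}\label{seven}
Yz^2Y,\qquad z^jYz^{4-j}\ \ (0\leq j\leq4),\qquad z^6.
\end{equation}
No multiple of \eqref{relations} in degree six contains $Yz^2Y$. The coefficient of this word is thus a well-defined linear form $\lambda$ on the degree six part of $A_u$. Among the words in $y$ and $z$, it is nonzero only on $yz^2y$ and $y^3$, where its values are $1$ and $-M(2u,3u)$. By Lemmas \ref{Wreduced} and \ref{small} and the limit $w\to a$ of \eqref{Mdiff},
\begin{equation}\label{lambda}
\lambda(W_u)=D_{u_0}\Psi_{15}-M(2u,3u)D_{u_0}\Psi_{135}=-\theta_3\,D_{u_0}M(p_0,t_0)=-\frac{\eta^6\theta_5}{\theta_2^2\theta_3}.
\end{equation}

For $u$ outside a discrete set, we may therefore write
\[
W_u=\lambda(W_u)\Bigg(Yz^2Y-\sum_{j=0}^4a_jz^jYz^{4-j}-az^6\Bigg).
\]
We have $\rho(Y)=f(w)T^2$, where, by \eqref{Mdiff},
\[
f(w)=-\frac{\eta^3\theta(w+3u)\theta(w-2u)}{\theta_2\theta_3\theta(w)\theta(w+u)},\qquad f(ku)=f_k,\qquad f(-u-w)=f(w).
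\]
Proposition \ref{rho} gives $f(w)f(w+4u)=\sum_ja_jf(w+ju)+a$. The residues of $f$ at $0$ and $-u$ are opposite. Comparing residues at $w=0,-u,\dots,-4u$, we find that $a_0=a_4=f_4$ and $a_1=a_2=a_3=f_4-f_3$. Setting $w=2u$ then gives $-a=(f_4-f_3)(f_3+f_4+f_5)+f_4f_6$.
\end{proof}

\section{Proof of Theorem \ref{mirror}}\label{secmirror}

Throughout this section $u\in\cU$. We write $A=A_u$ and $B=B_u$, and denote their homogeneous parts by $A^{(n)}$ and $B^{(n)}$. By Riemann-Roch, $\dim B^{(n)}=n$ for $n\geq1$.

\subsection{The map to the twisted coordinate ring}

\begin{lemma}\label{onto}
For every $u\in\cU$, there is a surjection $\rho:A\to B$ with $\rho(z)=T$, $\rho(y)=-M(w,w+u)T^2$, and $\rho(W_u)=0$. If $b\in\mathcal KT^n$ with $n\in\Z$, and both $\rho(z)b$ and $\rho(y)b$ lie in $B$, then $b\in B$.
\end{lemma}
\begin{proof}
The polar divisor of $g_y:=-M(w,w+u)$ is exactly $\Delta_2$. This includes the case $u\in\Z$, where the definition of $M$ shows a double pole at $0$. For $2u\notin\Z$ we use Proposition \ref{rho}, which gives $\rho(x)=g_xT^3$ with
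\[
g_x=\frac{\zeta^{-\frac12}M(w+2u,w+u)-\zeta^{\frac12}M(w,w+u)}{\zeta-\zeta^{-1}}.
\]
By \eqref{Msym}, the singularity at $2u\in\Z$ is removable, and the value there is
\begin{equation}\label{gx}
g_x=(-1)^{2u}\zeta^{\frac12}\left[\left(D_a-\tfrac12\right)M(a,w+u)\right]_{a=w}.
\end{equation}
By continuity in $u$, the relations and $W_u$ are mapped to zero at these points as well. In all cases, the polar divisor of $g_x$ is bounded by $\Delta_3$ but not by $\Delta_2$. Thus $\rho$ maps into $B$ and is onto in degrees at most three.

For $n\geq4$, the space $B^{(n-1)}T$ is the hyperplane of sections of $\mathcal O(\Delta_n)$ that vanish at $-(n-1)u$. The bundle $\mathcal O(\Delta_{n-2})$ has no base points, and the section $g_y$ of $\mathcal O(\Delta_2)$ does not vanish at $-u$. So $B^{(n-2)}\rho(y)$ is not contained in this hyperplane, and surjectivity follows by induction.

For the last claim, write $b=fT^n$. If $n\leq-2$, then $Tb=0$. If $n=-1$, then $f$ and $g_yf$ are both constant, so $f=0$. If $n\geq0$, then $Tb\in B$ means that $\dv f+\Delta_n\geq-[u]$. Since the section $g_y$ does not vanish at $-u$, the condition $\rho(y)b\in B$ forces the multiplicity at $u$ to be nonnegative too.
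\end{proof}

Write $(x_1,x_2,x_3):=(z,y,x)$ and $r_j:=\partial_{x_j}\Phi_u$. In the free algebra, define $C_{ij}$ by $r_j=\sum_ix_iC_{ij}$. Cyclic derivatives satisfy $\sum_jr_jx_j=\sum_ix_ir_i$, so also $r_i=\sum_jC_{ij}x_j$. We obtain a complex of graded free right $A$-modules
\[
P:\quad0\longrightarrow A(-6)\xrightarrow{(x_1,x_2,x_3)^{\mathsf T}}\bigoplus_{j=1}^3A(j-6)\xrightarrow{\ C\ }\bigoplus_{i=1}^3A(-i)\xrightarrow{(x_1,x_2,x_3)}A\longrightarrow0.
\]
As for any presentation of a connected graded algebra, $\mathrm H_0(P)=\C$ and $\mathrm H_1(P)=0$.

\begin{proposition}\label{kernel}
The kernel $I$ of $\rho$ is a free left $A$-module on one generator, which has degree six. The complex $P$ is a resolution of $\C$.
\end{proposition}
\begin{proof}
The block of $C$ belonging to $y$ and $x$ is
\[
\begin{pmatrix}\Theta_{135}y+\Theta_{13}z^2&-\zeta^{\frac12}z\\\zeta^{-\frac12}z&s\end{pmatrix}.
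\]
We claim that its image is invertible over $\mathcal K[T^{\pm1}]$, in which every nonzero homogeneous element is a unit. This is clear if $s=0$. If $s\neq0$, then $2u\notin\cL$, and the Schur complement is $\Psi_{135}y+\Psi_{13}z^2$. Its coefficients $-\theta_3$ and $-\theta_3M(2u,3u)$ do not both vanish, because $M(2u,\cdot)$ has a pole at every zero of $\theta$. As $g_y$ is not constant, the claim follows.

A homogeneous vector in the kernel of $\rho(C)$ is therefore determined by its first entry, and so it has the form $(\rho(z)b,\rho(y)b,\rho(x)b)^{\mathsf T}$ with $b\in\mathcal KT^n$. By Lemma \ref{onto}, this gives $\mathrm H_2(P\otimes_AB)=0$. Also $\mathrm H_3(P\otimes_AB)=0$, since $B$ is a domain, and $\mathrm H_0(P\otimes_AB)=\C$. The graded Euler characteristic of $P\otimes_AB$ is
\[
(1-t)(1-t^2)(1-t^3)\left(1+\frac t{(1-t)^2}\right)=1-t^6.
\]
Hence $\mathrm H_1(P\otimes_AB)$ is one-dimensional and lies in degree six.

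The complex $P$ can be made into a free resolution of $\C$ by adding summands in homological degrees at least three. Consequently,
\[
I/A_+I=\Tor_1^A(\C,B)=\mathrm H_1(P\otimes_AB),
\]
where $A_+$ is the augmentation ideal, and $\Tor_1^A(\C,I)=\Tor_2^A(\C,B)$ is a quotient of $\mathrm H_2(P\otimes_AB)=0$. By the graded Nakayama lemma, $I\cong A(-6)$. The resulting exact sequence $0\to P(-6)\to P\to P\otimes_AB\to0$ shows that $\mathrm H_i(P)(-6)\to\mathrm H_i(P)$ is onto for $i=2,3$. Considering the lowest degree, we see that these groups vanish.
\end{proof}

In particular, $A$ has the Hilbert series stated in Theorem \ref{mirror}. For each $n$, the spaces $A^{(n)}$ are cokernels of a holomorphic matrix of constant rank. They thus form a holomorphic vector bundle over the connected set $\cU$.

\subsection{The potential generates the kernel}

\begin{lemma}\label{nonzero}
We have $W_u\neq0$ in $A_u$ for every $u\in\cU$.
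\end{lemma}
\begin{proof}
View the form $\lambda$ in \eqref{lambda} as a meromorphic family of linear forms on the words of degree six in $x,y,z$. Its only nonzero values are
\[
\lambda(yz^2y)=1,\quad\lambda(y^3)=-M(2u,3u),\quad\lambda(x^2)=-\frac1{s^2},\quad\lambda(xzy)=\frac{\zeta^{\frac12}}s,\quad\lambda(yzx)=-\frac{\zeta^{-\frac12}}s.
\]
Hence $\theta_1^{-1}\theta_2^2\theta_3\lambda$ is holomorphic on $\cU$. By continuity, it annihilates the relations for every $u$. Its value on $W_u$ is $-\eta^6\theta_5/\theta_1$, which is nonzero unless $u$ has exact order five in $\C/\cL$.

Near a point of order five we have $\theta_2\theta_3\theta_4\neq0$. Since $\dim A^{(6)}=7$, the words \eqref{seven} form a holomorphic frame there. By Theorem \ref{modular} (2), the coordinate of $W_u$ at $Yz^4$ is $-\eta^9\theta_7/(\theta_2^2\theta_3^2\theta_4)$, which does not vanish at that point.
\end{proof}

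\begin{proof}[Proof of Theorem \ref{mirror}]
By Lemma \ref{onto}, Proposition \ref{kernel}, and Lemma \ref{nonzero}, the ideal $I$ equals $AW_u$ and is free on $W_u$. This proves (2). Applying the same statement to $-u$ and using \eqref{reverse}, we see that $W_uA$ is also a two-sided ideal, free on $W_u$. So $AW_u=W_uA$, and there is a graded automorphism $\phi$ of $A$ with $W_ua=\phi(a)W_u$. It fixes $W_u$.

Write $\phi(z)=\alpha(u)z$. The function $\alpha$ is holomorphic on $\cU$, because $zW_u$ is a nowhere vanishing section of the bundle $A^{(7)}$. Suppose that $\theta_2\theta_3\theta_4\neq0$, and write $\phi(Y)=\beta Y+\beta'z^2$ with $\beta\neq0$. The first relation in \eqref{relations} is the only one of degree four, so $\phi$ preserves it up to a scalar. The coefficient of $Yz^2$ gives $\beta'=0$, and those of $Y^2$ and $zYz$ give $\beta=\alpha^2$. Thus $\phi$ is multiplication by $\alpha^n$ in degree $n$, and $\phi(W_u)=W_u$ forces $\alpha^6=1$. Hence $\alpha$ is constant on $\cU$. Since $\Phi_0=xzy-xyz$, the algebra $A_0$ is commutative, and so $\alpha=1$. This shows that $W_u$ is central outside a discrete set, and hence everywhere by continuity.

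The ring $B$ is a domain, and it is noetherian by \cite{AV}, being the twisted homogeneous coordinate ring of an ample line bundle on a curve. Both properties lift from $A/(W_u)$ to $A$, because $W_u$ is a central non-zero-divisor of positive degree (for the second, see \cite[Lemma 8.2]{ATV}). The minimal resolution $P$ shows that $A$ has global dimension three. By \eqref{reverse}, the dual of $P$ is, up to signs and a shift, the same complex for the opposite algebra $A_{-u}$. It follows that $\operatorname{Ext}_A^i(\C,A)$ is one-dimensional for $i=3$ and vanishes otherwise. This proves (1).

Finally, $\Phi_u=xzy-xyz+2\pi iuW_0+O(u^2)$ as sums of cyclic words. In the bundle of algebras $A_u$, the relations therefore give $yz-zy=2\pi iu\,\partial W_0/\partial x+O(u^2)$ and its cyclic permutations. The family $A_u/(W_u)$ is flat by (2), and the last assertion follows.
\end{proof}

\subsection{The commutative fibre}

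\begin{proof}[Proof of Corollary \ref{zero}]
Let $\mathcal P:=(2\pi i)^{-2}\wp$, where $\wp$ is the Weierstrass function of $\cL$. Then
\[
D\Lambda=\frac{E_2}{12}-\mathcal P,\qquad(D\mathcal P)^2=4\mathcal P^3-\frac{E_4}{12}\mathcal P+\frac{E_6}{216}.
\]
Differentiating \eqref{Madd} at $d=0$ gives $\eta^3M(w,w)=h-\mathcal P(w)$. At $u=0$, formula \eqref{gx} and the symmetry of $M$ give $g_x=\frac12(g_y-Dg_y)$. With $y_*:=\eta^3y+hz^2$, we conclude that
\[
\rho(y_*)=\mathcal PT^2,\qquad\rho\left(x-\tfrac12yz\right)=-\frac{D\mathcal P}{2\eta^3}T^3.
\]
By Theorem \ref{mirror}, the kernel of $\rho$ in degree six is spanned by $W_0$, in which $x^2$ has coefficient $1$. Therefore
\[
W_0=\left(x-\tfrac12yz\right)^2-\frac1{\eta^6}\left(y_*^3-\frac{E_4}{48}y_*z^4+\frac{E_6}{864}z^6\right).
\]
Expanding and using \eqref{rescale} gives the three formulas. The function $h-\frac12\eta^3R(0)=\eta^3\widehat M(w,w)+\mathcal P(w)$ is modular of weight two by Theorem \ref{zwegers}, which proves the last claim.
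\end{proof}

\begin{remark*}
The completion of $c_{yz2}$ obtained here is $q^{1/12}c_{yz2}-\frac14+\frac32\eta^3R(0)$. The formula printed in the arXiv version of \cite{BRZ} has an additional multiple of $E_2$, and the constants in the completion of $c_{yz4}$ there also differ from ours. As a check, Corollary \ref{zero} gives $q^{1/12}c_{yz2}=12q+24q^2+18q^3+\cdots$ and $q^{17/48}c_{yz4}=7q+\cdots$, in agreement with the defining series.
\end{remark*}

\end{document}
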